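# An elementary proof of the classification of Donaldson metrics on Hirzebruch surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apostolov, Auvray and Sektnan determined which complements of toric divisors in a Hirzebruch surface carry a complete extremal Donaldson metric, and which of these metrics are of Poincaré type. We give a short direct proof of their theorem, for every Kähler class. The metrics are written in a form in which positivity is evident, so no stability criterion is needed. Apart from the standard description of toric surfaces and Abreu's scalar curvature formula, the proof uses only calculus.

## 1. Introduction

### Setting

Let $X=\mathbb P(\mathcal O\oplus\mathcal O(m))\to\mathbb{CP}^1$, $m\ge1$, with its action of the 2-torus $\mathbb T$, and let $\omega_0$ be an invariant Kähler form. After rescaling $\omega_0$, the moment polygon is
$$\Delta=\{(h,v):0\le h\le1,\ 0\le v\le w(h)\},\qquad w(h)=b-mh,\qquad a:=b-m>0 .$$
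We use the same letter for an edge and for the corresponding invariant curve. The sections $S_0,S_\infty$ and the fibres $F_1,F_2$ are the zero sets of the *labels* $h$, $1-h$, $v$, $w-v$, respectively. The symmetry $v\mapsto w-v$ exchanges the two fibres. Put $M=a+b$ and $N=a^2+b^2$. Since $m\ge1$,
$$N>b^2-a^2=mM\ge M. \tag{1}$$

Let $Z$ be a nonempty union of edges. Give an edge $E$ the weight $\varepsilon_E=0$ if $E\subset Z$, and $\varepsilon_E=1$ otherwise. The weights of the sections are written $\varepsilon_0,\varepsilon_\infty$. Let $d\nu=dv$ on the sections and $d\nu=dh$ on the fibres. The *extremal affine function* $s$ is the unique affine function for which
$$\mathcal L(f)=\sum_E\varepsilon_E\int_E f\,d\nu-\frac12\int_\Delta sf\,dh\,dv$$
vanishes on all affine $f$. The pair $(\Delta,Z)$ is *stable* if $\mathcal L(f)>0$ for every convex piecewise affine $f$ that is not affine. Otherwise it is *unstable*. The same definitions apply to an edge $E$, each endpoint carrying the weight of the other edge through it. They give an affine function $s_E$ on $E$.

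Let $u$ be a smooth function with positive definite Hessian on the interior $\Delta^\circ$. Call $u$ *admissible* if $H=(\operatorname{Hess}u)^{-1}$ extends smoothly to $\Delta$ and, for each edge $E$ with label $L$,
$$H(dL,\cdot)=O(L),\qquad H(dL,dL)=2\varepsilon_EL+O(L^2),\qquad H\ne0\text{ on the interior of }E. \tag{2}$$
In particular $H$ vanishes at the vertices. Put $\operatorname{Scal}(H)=-\sum H_{ij,ij}$. If $u$ is admissible and $\operatorname{Scal}(H)=s$, the toric metric with symplectic potential $u$ is a *Donaldson metric* of $(X,Z,[\omega_0])$.

A Kähler form $\omega=\omega_0+dd^c\varphi$ on $X\setminus Z$ is of *Poincaré type* if the following hold near $Z$, in holomorphic coordinates with $Z=\{z_1\cdots z_k=0\}$:

- the metric is quasi-isometric to the model $\sum_{j\le k}|dz_j|^2/(|z_j|\log|z_j|)^2+\sum_{j>k}|dz_j|^2$;
- $\varphi=O\big(\sum_{j\le k}\log(-\log|z_j|)\big)$, and $d\varphi$ and all its covariant derivatives are bounded for the model.

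**Theorem** ([AAS, Theorem 1.2]). *For every $m\ge1$ and every Kähler class $[\omega_0]$:*

**(a)** *If $Z$ is $S_0$, $S_\infty$ or $S_0\cup S_\infty$, then $X\setminus Z$ has a $\mathbb T$-invariant extremal metric of Poincaré type in $[\omega_0]$, which is a Donaldson metric.*

**(b)** *If $Z$ is $F_1$, $F_1\cup S_0$ or $F_1\cup S_\infty$, then $X\setminus Z$ has a complete $\mathbb T$-invariant extremal Donaldson metric in $[\omega_0]$, which is not of Poincaré type.*

**(c)** *If $Z=F_1\cup F_2$, or $Z$ contains three invariant curves, then $(\Delta,Z)$ is unstable and there is no Donaldson metric.*

*Moreover, Conjecture 4.12 of [AAS] holds for $X$. That is, a toric extremal metric of Poincaré type exists whenever* (i) *$(\Delta,Z)$ is stable,* (ii) *each edge $E\subset Z$ is stable, and* (iii) *$s_E-s|_E$ is a positive constant for each edge $E\subset Z$.*

Up to exchanging the fibres, (a)–(c) cover every $Z$.

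### The known proof, and what is new

The only earlier proof I know of is that of [AAS]. It combines:

- the ambitoric geometry of Apostolov, Calderbank and Gauduchon and their existence theorem for stable quadrilaterals [ACG1, ACG2], which extends Legendre's [Le];
- Sektnan's determinant criterion for stability [Se], followed by a sign analysis of polynomials of degree up to seven in two variables;
- Dixon's completeness theorem [Di];
- a general criterion for Poincaré type [AAS, Appendix A];
- Auvray's asymptotic analysis of extremal Poincaré type metrics [Au], to exclude Poincaré type in (b).

The proof below uses none of these results. The theorem and the metrics are not new. Those in (a) come from Calabi's ansatz [Ca] (see also [HS, Sz]), and those in (b) from the hyperbolic ambitoric ansatz of [ACG1]. We verify both from scratch. The new steps are these.

1. **Direct existence in (b).** In suitable coordinates the problem reduces to one linear equation in one unknown. Inequality (1) places its solution in the range where the metric is positive (§5). In [AAS], solvability and positivity are deduced from stability.
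2. **An ODE argument at the divisor.** The commutation of two vector fields shows that $s_E-s|_E$ is constant for a Donaldson metric of Poincaré type (Lemma 3). This replaces [Au].
3. **Explicit test functions.** Two convex functions prove (c), and three affine ones show that (iii) fails in (b) (§6).

**A point about the definition.** Definition 4.5 of the arXiv version of [AAS] prints, for edges $E\subset Z$, the stronger condition
$$H(dL,\cdot)=O(L^2). \tag{$*$}$$
The remark following it describes the condition as the zero-weight limit of the usual boundary conditions. That limit is (2), which is also what the ambitoric metrics used there satisfy. This reading is forced: Lemmas 3 and 5 below show that in case (b) no solution satisfies $(*)$ along all of $Z$. Our proofs of (a) and (c) are valid under either reading.

## 2. Three lemmas on admissible potentials

The two labels $\mu_1,\mu_2$ that vanish at a vertex are affine coordinates, which we call *vertex coordinates*. They correspond to a toric chart $\mathbb C^2\subset X$ with coordinates $z_j=e^{\xi_j+it_j}$, in which the edge $\mu_j=0$ corresponds to the curve $z_j=0$. The four charts cover $X$. We normalise $d^c$ by $d^c\xi_j=dt_j$.

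The first lemma is Donaldson's integration by parts [Do].

**Lemma 1.** *If $u$ is admissible and $\operatorname{Scal}(H)$ is affine, then $\operatorname{Scal}(H)=s$ and $(\Delta,Z)$ is stable.*

*Proof.* On an edge $E=\{\mu_1=0\}$, condition (2) gives $H_{1j}=0$ and $\sum_jH_{1j,j}=2\varepsilon_E$. For smooth $f$, the divergence theorem applied to $\sum_j(H_{ij}f_{,j}-H_{ij,j}f)$ therefore gives
$$\int_\Delta\langle H,\operatorname{Hess}f\rangle=2\sum_E\varepsilon_E\int_Ef\,d\nu-\int_\Delta\operatorname{Scal}(H)f .$$
Taking $f$ affine shows that $\operatorname{Scal}(H)=s$, so the right side is $2\mathcal L(f)$.

Now let $f$ be convex, piecewise affine and not affine, and apply the identity to its mollifications. Their Hessians are positive semidefinite and converge weakly to a matrix-valued measure that is nonzero on $\Delta^\circ$. Since $H>0$ there, $\mathcal L(f)>0$. ∎

The second lemma is the standard extension argument [Gu, Ab, ACGT], together with completeness.

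**Lemma 2.** *An admissible $u$ defines a complete invariant Kähler metric $\omega=\omega_0+dd^c\varphi$ on $X\setminus Z$, with moment image $\Delta\setminus Z$. It is extremal if $\operatorname{Scal}(H)$ is affine.*

*Proof.* The vector fields $V_i=\sum_jH_{ij}\,\partial/\partial\mu_j$ are smooth on $\Delta$ and tangent to its edges, so they are complete on $\Delta^\circ$. For $\xi_j=\partial u/\partial\mu_j$ we have $V_i\xi_j=\delta_{ij}$. Hence $\xi:\Delta^\circ\to\mathbb R^2$ is onto. By strict convexity it is a diffeomorphism, and
$$V_i=\partial/\partial\xi_i. \tag{3}$$
This identifies $\Delta^\circ\times\mathbb T$ with the open orbit of $X$. With $\phi=\sum\mu_j\xi_j-u$ we have
$$d\phi=\sum\mu_j\,d\xi_j,\qquad \omega:=dd^c\phi=\sum d\mu_j\wedge dt_j .$$
The associated metric is $\sum(u_{,ij}\,d\mu_id\mu_j+H_{ij}\,dt_idt_j)$. By Abreu's formula [Ab] its scalar curvature is $\operatorname{Scal}(H)$, so it is extremal if this function is affine.

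Let $p\in\partial\Delta\setminus Z$. Choose vertex coordinates in which the labels vanishing at $p$ are the $\mu_j$ with $j\in I$, where $I=\{1\}$ or $\{1,2\}$. By (2), near $p$ the entry $H_{12}$ is a smooth multiple of $\prod_{j\in I}\mu_j$. Also $H_{jj}=2\mu_j+O(\mu_j^2)$ for $j\in I$, and $H_{22}>0$ if $I=\{1\}$. Inverting this $2\times2$ matrix and integrating twice gives
$$u=\tfrac12\sum_{j\in I}\mu_j\log\mu_j+\text{smooth}.$$
So $\phi$ is smooth in $\mu$, and $|z_j|^2$ is a smooth positive multiple of $\mu_j$ for $j\in I$.

If $I=\{1\}$, then $d\xi_2=d\mu_2/H_{22}$ along the edge. As $H_{22}$ is smooth and vanishes at both endpoints, $\xi_2$ maps the open edge diffeomorphically onto $\mathbb R$. It follows that the maps $\mu\mapsto(|z_1|^2,|z_2|^2)$ have nonzero Jacobian up to the boundary and give a homeomorphism $\Delta\setminus Z\to(X\setminus Z)/\mathbb T$. In each chart, $\mu$ and $\phi$ are therefore smooth off $Z$. Thus $\omega$ extends smoothly, and it stays nondegenerate because the Jacobian is nonzero.

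Let $\mu^0:X\to\Delta$ be the moment map of $\omega_0$. In each chart $\omega_0=dd^c\phi_0$, with $\phi_0$ smooth and $d\phi_0=\sum\mu^0_jd\xi_j$. The form $\sum(\mu_j-\mu_j^0)d\xi_j$ does not depend on the chart. After matching constants, $\varphi=\phi-\phi_0$ is thus a smooth function on $X\setminus Z$.

Finally, for an edge of $Z$ with label $L$, the squared norm $|d\log L|^2=H(dL,dL)/L^2$ is bounded by (2). The sum of the functions $-\log L$ over these edges is proper and Lipschitz on $X\setminus Z$. Hence the metric is complete. ∎

**Lemma 3.** *Consider a Donaldson metric and an edge $E\subset Z$ with label $L$.*

1. *If the metric is of Poincaré type, then $(*)$ holds along $E$.*
2. *If $(*)$ holds along $E$, then $H(dL,dL)=PL^2+O(L^3)$ for a constant $P$, and $s_E-s|_E=2P$.*

*Proof.* Take vertex coordinates with $\mu_1=L$, and write
$$H_{11}=P\mu_1^2+O(\mu_1^3),\qquad H_{12}=Q\mu_1+O(\mu_1^2),\qquad H_{22}=\theta+O(\mu_1).$$
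Here $P,Q,\theta$ are functions of $\mu_2$, and $\theta>0$ inside $E$. Condition $(*)$ says that $Q\equiv0$. By (3), $[V_1,V_2]=0$. The leading terms of the two components of this identity give
$$\theta P'=Q(Q'-P),\qquad \theta Q'=Q(\theta'-Q). \tag{4}$$

*Part 1.* Suppose $Q\not\equiv0$. By the second equation and uniqueness for ODEs, $Q$ has no zero inside $E$. Follow the ray $(z_1,z_2)=(e^{-r},1)$ as $r\to\infty$. By (3),
$$\dot\mu_1=-H_{11},\qquad\dot\mu_2=-H_{12}.$$
Since $H_{jj}=|\partial_{t_j}|^2$, quasi-isometry with the model implies that $H_{11}\to0$ while $H_{22}$ stays bounded away from zero. By (2), every accumulation point of $\mu(r)$ is then interior to $E$ or to an opposite edge parallel to $E$. The latter is excluded because $\mu_1$ decreases.

Thus $\mu_1\to0$, and $\mu_2$ eventually stays in a compact interval on which $Q\neq0$. For large $r$ and some constants $c,c'>0$,
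$$|\dot\mu_2|\ge c\mu_1\ge c'H_{11}/\mu_1=c'\left|\tfrac{d}{dr}\log\mu_1\right| .$$
So $\mu_2$ is eventually monotone. As it is bounded, $\log\mu_1$ is bounded too. This contradicts $\mu_1\to0$.

*Part 2.* If $Q\equiv0$, then $P$ is constant by (4), and $s|_E=\operatorname{Scal}(H)|_E=-2P-\theta''$. Restricting (2) for the two adjacent edges to $E$ shows that $\theta$ vanishes at each endpoint, with inward derivative twice the weight. Integrating by parts twice, as in Lemma 1, identifies the affine function $-\theta''$ with $s_E$. ∎

## 3. Separating variables

Both constructions use the following form of the ambitoric ansatz [ACG1, ACG2]. Let $\mu=(h,v)$ be a diffeomorphism from a closed rectangle $R$, with coordinates $(x,y)$, onto $\Delta$. Suppose $q,J$ are smooth positive functions on $R$ such that:

- **(R1)** $q$ and $q\mu$ are affine in $x$ and in $y$ separately;
- **(R2)** $dh\,dv$ is a constant multiple of $Jq^{-3}dx\,dy$;
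- **(R3)** for each $t$, the functions $\ell_t=(x-t)J(t,y)/q$ and $k_t=(y-t)J(x,t)/q$ are affine on $\Delta$.

By (R1), $q\mu_{xx}+2q_x\mu_x=0$. Hence, for any smooth function $f$ on $\Delta$,
$$(qf)_{xx}=q\operatorname{Hess}f(\mu_x,\mu_x),\qquad\text{and likewise for }y. \tag{5}$$
Let $A(x)$ and $B(y)$ be polynomials that vanish at the ends of the respective intervals and are positive inside them. Define a smooth tensor $H$ on $\Delta$ by
$$H(df,df)=\frac qJ\,\big(Af_x^2+Bf_y^2\big).$$

**Lemma 4.** *On $\Delta^\circ$ we have $H^{-1}=\operatorname{Hess}u$ for some $u$, and*
$$\operatorname{Scal}(H)=-\frac{q^4}{J}\Big[\big(A/q^3\big)_{xx}+\big(B/q^3\big)_{yy}\Big]. \tag{6}$$
*On an edge $E=\{x=t\}$ with label $\kappa\ell_t$, condition (2) holds if $\kappa A'(t)=2\varepsilon_E$. On an edge $E=\{y=t\}$ with label $\kappa k_t$, it holds if $\kappa B'(t)=2\varepsilon_E$.*

*Proof.* Integrating from a fixed interior point, put
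$$u(\mu)=\int^x\ell_t(\mu)\frac{dt}{A(t)}+\int^yk_t(\mu)\frac{dt}{B(t)} .$$
The integrands vanish at the upper limits, so
$$du=\int^x(d\ell_t)\frac{dt}{A(t)}+\int^y(dk_t)\frac{dt}{B(t)} . \tag{7}$$
The constant covector $d\ell_t$ equals $(J/q)\,dx$ at points where $x=t$, and similarly for $dk_t$. Therefore $\operatorname{Hess}u=\frac Jq(dx^2/A+dy^2/B)=H^{-1}$.

For $f$ compactly supported in $\Delta^\circ$, (5) gives
$$\langle H,\operatorname{Hess}f\rangle\,Jq^{-3}=Aq^{-3}(qf)_{xx}+Bq^{-3}(qf)_{yy}.$$
Integrate over $R$. Integrating by parts twice, on $\Delta$ for the left side using (R2) and on $R$ for the right side, gives (6).

For $L=\kappa\ell_t$ we have $L_y=O(L)$, $L_x=\kappa J/q+O(L)$ and $A=A'(t)(x-t)+O(L^2)$. Hence $H(dL,\cdot)=O(L)$ and $H(dL,dL)=\kappa A'(t)L+O(L^2)$. Inside the edge $H\ne0$, because $B>0$. The edges $y=t$ are treated in the same way. ∎

We will write $B$ in terms of the quartics $p_j(y)=y^j(1-y)^{4-j}$, which are positive on $(0,1)$. Their second derivatives are
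$$\begin{gathered}p_0''=12(1-y)^2,\qquad p_1''=-6(1-y)(1-2y),\qquad p_2''=2-12y(1-y),\\ p_3''=6y(1-2y),\qquad p_4''=12y^2.\end{gathered} \tag{8}$$

## 4. Proof of (a)

**Construction.** Take $R=[0,1]^2$, $h=y$, $v=xw(y)$, $q=1$ and $J=w(y)$. Conditions (R1)–(R3) hold, with $\ell_t=v-tw(h)$ and $k_t=w(t)(h-t)$. The labels of $F_1,F_2,S_0,S_\infty$ are $\ell_0$, $-\ell_1$, $k_0/b$, $-k_1/a$. The boundary conditions of Lemma 4 are therefore satisfied by
$$A=2x(1-x),\qquad B=2b\varepsilon_0\,p_1+c\,p_2+2a\varepsilon_\infty\,p_3,$$
for any constant $c$. Choose $c$ so that $B''(b/m)=4$. At $b/m>1$, (8) gives $p_1'',p_3''<0<p_2''$. Hence $c>0$, and so $B>0$ on $(0,1)$.

By (6), $\operatorname{Scal}(H)=(4-B''(h))/(b-mh)$, which is affine by the choice of $c$. Lemmas 1, 2 and 4 give a complete extremal Donaldson metric. Since $H(dh,df)=Bf_y/w$, condition $(*)$ holds on each section in $Z$. The constant $P$ of Lemma 3 is $c/b$ or $c/a$, so it is positive.

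**Poincaré type.** Use the vertex coordinates $(h,v)$ and put $\Theta(h)=B(h)/w(h)$. By (7), with base point $x=\frac12$,
$$\xi_2=\tfrac12\log\frac{x}{1-x},\qquad \xi_1=m\psi+\rho(h),$$
where $\psi=-\frac12\log(1-x)=\frac12\log(1+|z_2|^2)$ and $\rho'=1/\Theta$. Since $d\psi=x\,d\xi_2$, we obtain
$$d\phi=h\,d\rho+b\,d\psi,\qquad \omega=\Theta\,d\rho\wedge d^c\rho+w\,dd^c\psi. \tag{9}$$
Here $dd^c\psi$ is the pullback of a Fubini–Study form from the base. By symmetry, the same formulas hold in the other toric chart meeting $S_0$.

Suppose $S_0\subset Z$. Near any point of $S_0$, take any holomorphic coordinates with $S_0=\{z_1=0\}$, and put $r=\log|z_1|$. Then
$$\rho=r+\chi,\qquad \varphi=\Phi(\rho)+\tilde\chi,\qquad d\Phi/d\rho=h,$$
with $\chi,\tilde\chi$ smooth across $S_0$.

Because $c>0$, we have $\Theta=h^2\vartheta(h)$ with $\vartheta$ smooth and $\vartheta(0)>0$. Integrating $\rho'=1/\Theta$ shows that $\eta:=h\rho\to-1/\vartheta(0)$ as $h\to0$. Put $\tau=\log(-\rho)$. The first term of $\omega$ in (9) is $\eta^2\vartheta\,d\tau\wedge d^c\tau$, and $d\tau=dr/r+o(1)$ in the model norm. The second term is $w\ge a$ times a smooth form that is positive along $S_0$. So $\omega$ is quasi-isometric to the model.

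The model has the orthonormal frame $r\partial_r,\ r\partial_{\arg z_1},\ \partial_{\operatorname{Re}z_2},\ \partial_{\operatorname{Im}z_2}$. Its structure functions, and hence its connection coefficients, are constant. So it suffices to bound the iterated derivatives of $\varphi$ of positive order along this frame. Functions smooth across $S_0$ satisfy such bounds, because $r^ke^r\to0$ as $r\to-\infty$. So does $\tau=\log(-r)+\log(1+\chi/r)$. Finally,
$$\frac{d\Phi}{d\tau}=\eta,\qquad \frac{dh}{d\tau}=\eta h\,\vartheta(h),\qquad\frac{d\eta}{d\tau}=\eta+\eta^2\vartheta(h).$$
By induction, every $\tau$-derivative of $\Phi$ of positive order is a smooth function of the bounded quantities $(h,\eta)$, and is bounded. This gives $\varphi=O(\log(-r))$ and, by the chain rule, all the derivative bounds.

If $S_\infty\subset Z$, the same argument applies with $(h,\rho,b)$ replaced by $(1-h,-\rho,a)$. This proves (a). ∎

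## 5. Existence in (b)

Here $F_1\subset Z$, $F_2\not\subset Z$ and $\varepsilon_0+\varepsilon_\infty\ge1$. We use one parameter $\alpha>0$, to be fixed below, in the range
$$a/b<\alpha^2<b/a. \tag{10}$$
Put
$$\beta=\frac b{a\alpha}>\alpha,\qquad\lambda=\frac b{\beta-\alpha},\qquad\delta=\frac ba-\frac ab>0 .$$

**Coordinates.** On $R=[\alpha,\beta]\times[0,1]$ write $\bar y=1-y$, and define
$$q=\bar y+xy,\qquad J=x\bar y+y,\qquad h=\frac{xy}q,\qquad n=\frac{x\bar y-y}{q}=x(1-h)-\frac hx .$$
Then $1-h=\bar y/q$, $h_x=y\bar y/q^2$ and $h_y=x/q^2$. Expanding the products in (R3) gives
$$\ell_t=h+tn-t^2(1-h),\qquad k_t=(1-t)^2h-t(1-t)n-t^2(1-h).$$
Define $v=\lambda\ell_\alpha/\alpha$. Then $n$ is affine in $(h,v)$, so (R1) and (R3) hold. Using $\alpha\beta=b/a$, the four labels are
$$v=\frac\lambda\alpha\ell_\alpha,\qquad w-v=-\frac\lambda\beta\ell_\beta,\qquad h=k_0,\qquad1-h=-k_1 .$$

The map $(x,y)\mapsto(x,h)$ is a diffeomorphism of $R$. At fixed $h$, the function $v$ increases from $0$ to $w(h)$, with $x$-derivative $\lambda(1-h+h/x^2)=\lambda J/(xq)$. So $(h,v):R\to\Delta$ is a diffeomorphism and $dh\,dv=\lambda Jq^{-3}dx\,dy$. This is (R2).

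**The polynomials.** With $K=2\lambda/N$, set
$$A(x)=K(x-\alpha)^2(\beta-x)\Big(x+\frac a{b\alpha}\Big).$$
This is positive on $(\alpha,\beta)$. It satisfies the boundary conditions of Lemma 4, since $A'(\alpha)=0$ and
$$-\frac\lambda\beta A'(\beta)=\lambda K(\beta-\alpha)^2\Big(1+\frac{a^2}{b^2}\Big)=2 .$$
The coefficients of $A=\sum A_jx^j$ are
$$A_0=-A_4=K,\quad A_1=K\Big(\delta\alpha-\frac2\alpha\Big),\quad A_2=-K\big(2\delta+\alpha^2-\alpha^{-2}\big),\quad A_3=K\Big(\frac\delta\alpha+2\alpha\Big).$$
Set $B=\sum B_jp_j$, where
$$B_0=B_4=0,\qquad B_1=2\varepsilon_0,\qquad B_2=-A_2,\qquad B_3=2\varepsilon_\infty .$$
Then $B'(0)=2\varepsilon_0$ and $-B'(1)=2\varepsilon_\infty$, as required. By (10), $\alpha^2-\alpha^{-2}>-\delta$. Hence $B_2>0$, and $B>0$ on $(0,1)$. So Lemma 4 gives an admissible potential for *every* $\alpha$ in the range (10).

**Scalar curvature.** We have the identity $x^jp_j(y)/q^3=q\,p_j(h)$. Differentiate it twice in $x$, and separately twice in $y$, using (5). Then (6) becomes
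$$-\frac Jq\operatorname{Scal}(H)=\sum_{j=0}^4\Big[A_j(\bar y/y)^{j-2}+B_jx^{2-j}\Big]p_j''(h).$$
The term $j=2$ is zero. By (8), the terms $j=0,4$ add up to
$$12K\,\frac{y^2-x^2\bar y^2}{q^2}=-12K\,\frac Jq\,n,$$
and the terms $j=1,3$ add up to
$$\frac{6(1-2h)}q\Big[(A_3-B_1)\,x\bar y+(B_3-A_1)\,y\Big].$$
If $A_1+A_3=B_1+B_3$, the last bracket equals $(A_3-B_1)J$. In that case
$$\operatorname{Scal}(H)=12Kn-6(A_3-B_1)(1-2h),$$
which is affine.

**Choice of $\alpha$.** The condition $A_1+A_3=B_1+B_3$ reads
$$\frac bN\cdot\frac{\delta(\alpha^2+1)+2(\alpha^2-1)}{b/a-\alpha^2}=\varepsilon_0+\varepsilon_\infty. \tag{11}$$
After clearing the denominator, this is a linear equation in $\alpha^2$. At $\alpha^2=a/b$ the denominator is $\delta$, so by (1) the left side is less than
$$\frac bN\Big(\frac ab+1\Big)=\frac MN<1 .$$
As $\alpha^2\uparrow b/a$, the left side tends to $+\infty$. The right side is $1$ or $2$, so (11) has a solution in the range (10).

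Lemmas 1 and 2 now give a complete extremal Donaldson metric in $[\omega_0]$, in all three cases of (b). ∎

## 6. The obstructions

The function $\tilde v=v-w/2$ has mean zero on every segment $h=\text{const}$. Write $s=\sigma(h)+\gamma\tilde v$, with $\sigma$ affine and $\gamma$ constant. The equation $\mathcal L(\tilde v)=0$ reads
$$(\varepsilon_{F_2}-\varepsilon_{F_1})\int_0^1\frac w2\,dh=\frac\gamma2\int_0^1\frac{w^3}{12}\,dh .$$
Since $\int_0^1 w=M/2$ and $\int_0^1w^3=MN/4$, we get
$$\gamma=24(\varepsilon_{F_2}-\varepsilon_{F_1})/N. \tag{12}$$

### End of the proof of (b)

**Lemma 5.** *In case (b) there is an edge $E\subset Z$ on which $s_E-s|_E$ is not constant.*

*Proof.* Here $\gamma=24/N$. Suppose first that $Z$ contains a section $E=\{0\le v\le l\}$, where $l\in\{a,b\}$. Its endpoints $v=0$ and $v=l$ have weights $0$ and $1$. Testing with $v-l/2$ shows that $s_E$ has slope $12/l^2$. This differs from $\gamma$, because $2l^2\ne a^2+b^2$.

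Now let $Z=E=F_1$. Then $s_E$ is constant by symmetry. Suppose $s|_E$ is a constant $s_0$, so that $s=s_0+24v/N$. For affine $f=f(h)$, the equation $\mathcal L(f)=0$ becomes
$$2\Big(\int_0^1f\,dh+bf(0)+af(1)\Big)=\int_0^1\Big(s_0w+\frac{12w^2}N\Big)f\,dh .$$
Use $w=M/2+m(\frac12-h)$ and $12\int_0^1w^2=2N+2M^2$. The choices $f=\frac12-h$ and $f=1$ give
$$m=\frac{s_0m}{12}+\frac{mM}N,\qquad 2+2M=\frac{s_0M}2+2+\frac{2M^2}N .$$
So $s_0=12(1-M/N)$ and $s_0=4(1-M/N)$. This forces $M=N$, contradicting (1). ∎

By Lemmas 3 and 5, no Donaldson metric in case (b) is of Poincaré type. This completes the proof of (b). ∎

### Proof of (c)

By Lemma 1 it suffices to prove instability. Up to symmetry there are two cases.

**Case 1: $Z\supset F_1\cup F_2$.** By (12), $s$ depends only on $h$. The boundary measure is supported on the sections. The function $|\tilde v|-w/4$ has mean zero on every segment $h=\text{const}$, so
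$$\mathcal L(|\tilde v|)=\mathcal L(w/4)=0 .$$
Since $|\tilde v|$ is convex, piecewise affine and not affine, $(\Delta,Z)$ is not stable.

**Case 2: $Z=F_1\cup S_0\cup S_\infty$.** Here $\sigma$ is determined by $\int_0^1\sigma wf\,dh=2\int_0^1f\,dh$ for all affine $f(h)$. The product $(a+mh)w$ is symmetric about $h=\frac12$ and has integral $D/6$, where $D=N+4ab$. With (12), this gives
$$s=\frac{12(a+mh)}D+\frac{24}N\tilde v .$$
Put $t=2v/a-1$, which runs over $[-1,1]$ on $S_\infty$, and put $\kappa=1-2a^2/N\in(0,1)$. On $S_\infty$,
$$\tfrac12s\,dv=\Big(\frac{3ab}D+\frac32(1-\kappa)t\Big)dt .$$

For small $\epsilon>0$ consider the convex piecewise affine function
$$f_\epsilon=\max\{0,\ \epsilon(1-\kappa t)-(1-h)\}.$$
It is supported within distance $O(\epsilon)$ of $S_\infty$. The only edge of nonzero weight is $F_2$, which meets $S_\infty$ at $t=1$. Integrating first in $h$ gives
$$\begin{aligned}\lim_{\epsilon\to0}\frac{2\mathcal L(f_\epsilon)}{\epsilon^2}&=(1-\kappa)^2-\int_{-1}^1(1-\kappa t)^2\Big(\frac{3ab}D+\frac32(1-\kappa)t\Big)dt\\&=1-\kappa^2-\frac{6ab}D\Big(1+\frac{\kappa^2}3\Big).\end{aligned}$$
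Since $2ab<N$, we have $D<3N$, and therefore
$$1-\kappa^2=\Big(\frac{2ab}N\Big)^2<\frac{2ab}N<\frac{6ab}D .$$
So $\mathcal L(f_\epsilon)<0$ for small $\epsilon$. This proves (c). ∎

### The conjecture

Condition (i) fails in case (c), and (iii) fails in case (b) by Lemma 5. So (i)–(iii) can hold only in case (a), where §4 provides a toric extremal metric of Poincaré type. This proves the last assertion of the Theorem. ∎

Conversely, all three conditions hold in case (a). Condition (i) is Lemma 1. Condition (ii) is the inequality $f(0)+f(l)>\frac2l\int_0^lf$ for convex non-affine $f$. Condition (iii) follows from Lemma 3, since $P>0$ in §4.

## References

[AAS] V. Apostolov, H. Auvray, L. M. Sektnan, *Extremal Kähler Poincaré type metrics on toric varieties*, arXiv:1711.08424. Numbering refers to the November 2017 version.

[Ab] M. Abreu, *Kähler geometry of toric varieties and extremal metrics*, Internat. J. Math. 9 (1998), 641–651.

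[ACG1] V. Apostolov, D. M. J. Calderbank, P. Gauduchon, *Ambitoric geometry I: Einstein metrics and extremal ambikähler structures*, arXiv:1302.6975.

[ACG2] V. Apostolov, D. M. J. Calderbank, P. Gauduchon, *Ambitoric geometry II: Extremal toric surfaces and Einstein 4-orbifolds*, arXiv:1302.6979.

[ACGT] V. Apostolov, D. M. J. Calderbank, P. Gauduchon, C. W. Tønnesen-Friedman, *Hamiltonian 2-forms in Kähler geometry II: Global classification*, J. Differential Geom. 68 (2004), 277–345.

[Au] H. Auvray, *Asymptotic properties of extremal Kähler metrics of Poincaré type*, arXiv:1401.0123.

[Ca] E. Calabi, *Extremal Kähler metrics*, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982, 259–290.

[Di] K. Dixon, *Regular ambitoric 4-manifolds: from Riemannian Kerr to a complete classification*, arXiv:1604.03156.

[Do] S. K. Donaldson, *Scalar curvature and stability of toric varieties*, J. Differential Geom. 62 (2002), 289–349.

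[Gu] V. Guillemin, *Kaehler structures on toric varieties*, J. Differential Geom. 40 (1994), 285–309.

[HS] A. D. Hwang, M. A. Singer, *A momentum construction for circle-invariant Kähler metrics*, Trans. Amer. Math. Soc. 354 (2002), 2285–2325.

[Le] E. Legendre, *Toric geometry of convex quadrilaterals*, arXiv:0909.4512.

[Se] L. M. Sektnan, *An investigation of stability on certain toric surfaces*, New York J. Math. 24 (2018), 317–354.

[Sz] G. Székelyhidi, *Extremal metrics and K-stability*, Ph.D. thesis, Imperial College London, 2006.
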